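\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defn}{Definition}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\fs}{\mathrm{FS}}
\newcommand{\sus}{\mathrm{SuS}}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\acc}{acc}

\begin{document}

\title{Short proofs of the strong failures of higher Hindman theorems}
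\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of three theorems of Fern\'andez-Bret\'on and Rinot.

{\bf Theorem 1.} The reals can be coloured with countably many colours so that all colours occur among the sums of two distinct elements of any set of size continuum.

{\bf Theorem 2.} Any Abelian group can be coloured with countably many colours so that all colours occur among the finite sums of any uncountable set. Consistently, continuum many colours are possible.

{\bf Theorem 3.} For a proper class of cardinals $\kappa$, and consistently for all regular uncountable $\kappa$, any Abelian group of size $\kappa$ can be coloured with $\kappa$ colours so that all colours occur in any sumset of two or more sets of size $\kappa$.

On the way we show that, for $\kappa$ regular uncountable and $\theta$ infinite, the relation $\kappa\nrightarrow[\kappa]^2_\theta$ implies its additive analog with no further hypothesis.
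\end{abstract}
\maketitle

\section{Introduction}

Hindman \cite{Hindman} proved that for any finite colouring of $\mathbb N$ there is an infinite $X$ such that the set $\fs(X)$ of nonempty sums of distinct elements of $X$ is monochromatic. If $\mathbb N$ is replaced by a larger group and $X$ is required to be uncountable, the opposite happens: for a suitable colouring, $\fs(X)$ always receives every colour. The purpose of this paper is to prove the principal results of this kind by short arguments.

Throughout, \emph{semigroup} means commutative cancellative semigroup, and $\fs_n(X)$ is the set of sums of $n$ distinct elements of $X$. We use the notation of \cite{FBR}.

\begin{defn}
Let $G$ be a semigroup. A colouring $c:G\to\theta$ witnesses
\begin{enumerate}
\item $G\nrightarrow[\lambda]^{\fs}_\theta$ if it maps $\fs(X)$ onto $\theta$ for all $X\in[G]^\lambda$;
\item $G\nrightarrow[\lambda]^{\fs_n}_\theta$ if it maps $\fs_n(X)$ onto $\theta$ for all $X\in[G]^\lambda$;
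\item $G\nrightarrow[\lambda]^{\sus}_\theta$ if it maps $X_1+\cdots+X_n$ onto $\theta$ for all $n\ge2$ and $X_1,\dots,X_n\in[G]^\lambda$.
\end{enumerate}
\end{defn}

These are modelled on two relations for pairs of ordinals. A colouring $f:[\kappa]^2\to\theta$ witnesses the \emph{rectangular} relation $\kappa\nrightarrow[\kappa;\kappa]^2_\theta$ if, for all $A,B\in[\kappa]^\kappa$, each colour is $f(\alpha,\beta)$ for some $\alpha<\beta$ with $\alpha\in A$ and $\beta\in B$. The \emph{square} relation $\kappa\nrightarrow[\kappa]^2_\theta$ demands this only for $A=B$.

The earlier work most relevant to us is the following.
\begin{itemize}
\item Milliken \cite{Milliken} obtained $G\nrightarrow[\kappa]^{\fs_2}_\kappa$ for groups of size $\kappa=\lambda^+=2^\lambda$.
\item Hindman, Leader and Strauss \cite{HLS} obtained $\mathbb R\nrightarrow[\mathfrak c]^{\fs_n}_2$ for $n\geq2$, and Fern\'andez-Bret\'on \cite{FB} obtained $G\nrightarrow[\omega_1]^{\fs}_2$ for all uncountable semigroups.
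\item Fern\'andez-Bret\'on and Rinot \cite{FBR} proved Theorems A, B and C below.
\item Rinot and Zhang \cite{RZ} derived the sumset relation from the square relation under an additional principle, $\mathrm{P}\ell_1(\kappa)$.
\item Feldman and Rinot \cite[\S4]{FR} derived the $\fs_2$ relation from the rectangular relation.
\end{itemize}

We shall prove the three theorems announced in the abstract of \cite{FBR}, in the stronger forms stated in the introduction of that paper (there, Theorems A and B1, Theorem C3, and Theorem D, respectively).\footnote{The complementary Theorems B2, C1 and C2 of \cite{FBR}, on uncountably many colours for $\mathbb R$, are not treated here.}

\begin{theorema}
Every uncountable semigroup $G$ satisfies $G\nrightarrow[\omega_1]^{\fs}_\omega$. If $V=L$, then $G\nrightarrow[\theta]^{\fs}_\theta$ for every uncountable cardinal $\theta\le|G|$.
\end{theorema}

\begin{theoremb}
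$\mathbb R\nrightarrow[\mathfrak c]^{\fs_n}_\omega$ for all $n\ge2$.
\end{theoremb}

\begin{theoremc}
All semigroups $G$ of size $\kappa$ satisfy $G\nrightarrow[\kappa]^{\sus}_\kappa$, provided that either
\begin{itemize}
\item $\kappa$ is regular, uncountable, and has a nonreflecting stationary subset (as does every successor of an infinite regular cardinal); or
\item $\kappa=\lambda^+=2^\lambda$ for an infinite cardinal $\lambda$.
\end{itemize}
It is consistent with $\zfc$ that the conclusion holds for all regular uncountable $\kappa$.
\end{theoremc}

Theorem A rests on the main technical theorem of \cite[\S2]{FBR}, whose proof there passes to condensations, arranges the supports in order, and treats regular and singular cardinals separately. We need none of these steps. Theorems B and C will both come from the following transfer theorem.

\begin{theoremd}
Let $G$ be a semigroup of size $\lambda$, where $\kappa:=\cf(\lambda)$ is uncountable, and let $\theta$ be an infinite cardinal.
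\begin{enumerate}
\item If $\kappa\nrightarrow[\kappa]^2_\theta$, then a single colouring witnesses $G\nrightarrow[\lambda]^{\fs_n}_\theta$ for all $n\ge2$.
\item If $\kappa\nrightarrow[\kappa;\kappa]^2_\theta$, then $G\nrightarrow[\lambda]^{\sus}_\theta$.
\end{enumerate}
\end{theoremd}

Clause~(1) appears to be new in this generality. It reduces Theorem B to the classical colouring of Galvin and Shelah, which in \cite{FBR} is replaced by a combination of an entangled order with a tree. Clause~(2) is a variant of the result of Feldman and Rinot. By itself it would leave the rectangular relation to be quoted from the work of Moore, Shelah and Rinot. We observe that the lemma behind it also lifts that relation from $\omega_1$ to every larger regular cardinal with a nonreflecting stationary set. Thus Shelah's principle $\mathrm{Pr}_1$ and the oscillation theory above $\omega_1$ are not needed for Theorem C.

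Every partition relation that we use is proved below. We quote only textbook material: the structure of divisible groups, basic infinite combinatorics and, for the consistency statements, standard facts about $L$.

\subsection*{Organization of this paper}
Theorem A is proved in Section~\ref{secfs}, and Theorem D in Section~\ref{sectransfer}. Section~\ref{secpairs} constructs the colourings of pairs to which Theorem D is applied. Theorems B and C are deduced in Section~\ref{secend}.

\section{Finite sums of unbounded length}\label{secfs}

As in \cite{FB,FBR}, we begin by giving the elements of a semigroup finite supports.

\begin{fact}[{\cite[Theorems 23.1 and 24.1]{Fuchs}}]
Every Abelian group embeds in a direct sum of copies of $\mathbb Q$ and of Pr\"ufer groups.
\end{fact}

Apply this to the group of differences of a semigroup $G$ of uncountable size $\lambda$, and discard the unused coordinates. We may then regard $G$ as a subsemigroup of $H=\bigoplus_{\alpha<\lambda}H_\alpha$, where each $H_\alpha$ is a countable Abelian group. Write $\supp(x):=\{\alpha\mid x(\alpha)\ne0\}$. Only countably many elements share a given support. Hence, for uncountable $X\s H$, the union of the supports of the elements of $X$ has size $|X|$.

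The next theorem is \cite[Theorem 2.7]{FBR}, with finite sequences in place of finite sets. We keep the idea, due to that paper, of letting the size of a support say which of its elements are to be read. The simplification is that the positions of those elements need not be held fixed. It is enough that they move linearly.

\begin{theorem}\label{sequences}
Let $G$ be a semigroup of uncountable size $\lambda$. There is a map $d:G\to{}^{<\omega}\lambda$ such that, for every uncountable $X\s G$, some $A\s\lambda$ of size $|X|$ satisfies ${}^{<\omega}A\s d[\fs(X)]$.
\end{theorem}

\begin{proof}
Choose $f:\omega\to{}^{<\omega}\omega$ such that for all integers $m\ge0$, $n\ge1$ and all $u,v\in{}^{<\omega}\omega$ of equal length,
\begin{equation}\tag{$*$}
f(m+nk)=u+kv\quad\text{for infinitely many }k.
\end{equation}
To get $f$, list each quadruple $(m,n,u,v)$ infinitely often, and at each stage define one value of $f$, taking $k$ so large that $m+nk$ exceeds all arguments used so far.

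If $\supp(x)=\{\alpha_0<\cdots<\alpha_{N-1}\}$ and $f(N)=\langle i_0,\dots,i_{l-1}\rangle$, put
$$d(x):=\langle\alpha_{i_0},\dots,\alpha_{i_{l-1}}\rangle,$$
or $d(x):=\emptyset$ if some $i_j\ge N$. Now let $X\s G$ be uncountable.

\begin{claim}
There is $A\s\lambda$ of size $|X|$ such that each finite $p\s A$ is contained in $\supp(z)$ for some $z\in\fs(X)\cup\{0\}$.
\end{claim}
\begin{proof}
Well-order $X$. For $\alpha\in\bigcup_{x\in X}\supp(x)$, let $x_\alpha$ be the first element of $X$ whose support contains $\alpha$. The map $\alpha\mapsto x_\alpha$ is finite-to-one, so it is injective on a set $A$ of size $|X|$.

By induction on $|p|$, we find $z$ as the sum of a subset of $\{x_\alpha\mid\alpha\in p\}$. Take the $\alpha\in p$ for which $x_\alpha$ comes first, and let $z$ work for $p\setminus\{\alpha\}$. As $x_\alpha$ vanishes on $p\setminus\{\alpha\}$ but not at $\alpha$, either $z$ or $z+x_\alpha$ works for $p$.
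\end{proof}

The $\Delta$-system lemma and the pigeonhole principle give an infinite $Y\s X$ and a finite $r\s\lambda$ such that all $y\in Y$ have the same restriction $g$ to $r$, and the sets $b_y:=\supp(y)\setminus r$ are pairwise disjoint and of one size $n\ge1$. Let $q\geq1$ be a common multiple of the orders of those values of $g$ that have finite order. Remove the elements of $r$ from $A$.

Let $\sigma\in{}^lA$, and let $z$ be given by the claim for the range of $\sigma$. Pick distinct $y_0,y_1,\ldots\in Y$, none a summand of $z$, such that each $b_{y_i}$ is disjoint from $\supp(z)$ and the vector $v:=\langle|b_{y_i}\cap\sigma(j)|\mid j<l\rangle$ does not depend on $i$. For $k\ge1$, put
$$z_k:=z+\sum_{i<qk}y_i\in\fs(X).$$
For $\alpha\in r$ we have $z_k(\alpha)=z(\alpha)+qk\,g(\alpha)$. This equals $z(\alpha)$ if $g(\alpha)$ has finite order, and otherwise it vanishes for at most one $k$. So there is a finite set $s\supseteq\supp(z)\setminus r$ such that, for all large $k$,
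$$\supp(z_k)=s\uplus b_{y_0}\uplus\cdots\uplus b_{y_{qk-1}}.$$
This set has $|s|+qnk$ elements, and $\sigma(j)$ occupies position $u(j)+kqv(j)$ in it, where $u(j):=|s\cap\sigma(j)|$. By $(*)$, there is a large $k$ with $f(|s|+qnk)=u+kqv$. Then $d(z_k)=\sigma$.
\end{proof}

For the second half of Theorem A, we combine this with a standard use of Kunen's theorem.

\begin{fact}[{Kunen; see \cite[Theorem 18.27]{Jech}}]\label{kunen}
If an elementary embedding $j:L_\gamma\to L_\lambda$ has a critical point smaller than $|\gamma|$, then $0^\sharp$ exists, and so $V\ne L$.
\end{fact}

\begin{proof}[Proof of Theorem A]
Let $\lambda:=|G|$, and let $d$ be as in Theorem~\ref{sequences}. Colouring $x$ by the length of $d(x)$ witnesses $G\nrightarrow[\omega_1]^{\fs}_\omega$.

Next, assume $V=L$ and $\omega<\theta\le\lambda$. Using dummy variables, list the Skolem terms of $(L_\lambda,\in)$ as $\langle F_n\mid n<\omega\rangle$, with $F_n$ of arity $n$. If $d(x)$ has length $n$ and $F_n(d(x))\in\theta$, let this ordinal be $c(x)$. Otherwise let $c(x):=0$.

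Given $X\in[G]^\theta$, take $A$ as in Theorem~\ref{sequences}, and let $M\prec L_\lambda$ be its Skolem hull. Then $M\cap\theta\s c[\fs(X)]$. By condensation, $M$ is the range of an elementary embedding $j:L_\gamma\to L_\lambda$ with $|\gamma|=\theta$. By Fact~\ref{kunen}, $j$ fixes every ordinal below $\theta$, so $\theta\s M$.
\end{proof}

Since $L$ satisfies $\gch$, the case $\theta=\omega_1$ gives the continuum many colours promised in the abstract.

\section{From pairs to sums}\label{sectransfer}

In this section $\kappa$ is a regular uncountable cardinal. For sets of ordinals, $a<b$ means that each element of $a$ is below each element of $b$.

\begin{definition}
A \emph{block system} on $\kappa$ consists of a finite $r\s\kappa$ and nonempty finite sets $a_\xi,b_\xi\s\kappa$, indexed by some $I\in[\kappa]^\kappa$, such that $r<a_\xi\cup b_\xi<a_\eta\cup b_\eta$ for all $\xi<\eta$ in $I$. It is \emph{diagonal} if $a_\xi=b_\xi$ for all $\xi\in I$.

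A map $d:[\kappa]^{<\omega}\to\theta$ is \emph{full} on the system if for each $\tau<\theta$ there are $\xi<\eta$ in $I$ such that
$$a_\xi\cup b_\eta\s z\s r\cup a_\xi\cup b_\eta\quad\Longrightarrow\quad d(z)=\tau.$$
\end{definition}

We use the $\Delta$-system lemma in the following form, obtained by applying it to the sets $t\cup x_\xi\cup y_\xi$ and then thinning out recursively.

\begin{fact}\label{delta}
Let $I\in[\kappa]^\kappa$, and let $t$ and $x_\xi,y_\xi$ $(\xi\in I)$ be finite subsets of $\kappa$ with $x_\xi\not\s\xi$ and $y_\xi\not\s\xi$. After shrinking $I$, there is a finite $r\supseteq t$ that forms a block system with $a_\xi:=x_\xi\setminus r$ and $b_\xi:=y_\xi\setminus r$.
\end{fact}

In the next lemma, as in \cite[Lemma 3.4]{FBR}, part of each colour serves as a weight that can be made large. The new point is the rule used for Clause~(1). Clause~(2) is a two-family form of a result in \cite[\S4]{FR}, and we claim no novelty for it or its proof.

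\begin{lemma}\label{cut}
Let $\theta$ be infinite.
\begin{enumerate}
\item If $\kappa\nrightarrow[\kappa]^2_\theta$, then some $d:[\kappa]^{<\omega}\to\theta$ is full on all diagonal block systems.
\item If $\kappa\nrightarrow[\kappa;\kappa]^2_\theta$, then some $d:[\kappa]^{<\omega}\to\theta$ is full on all block systems.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta$ is infinite, we may take the witness to be of the form $f=(g,w):[\kappa]^2\to\theta\times\omega$. Call $w(\alpha,\beta)$ the \emph{weight} of the pair. For finite $z\s\kappa$, let $\|z\|$ be the largest weight of a pair from $z$. For $|z|<2$, put $\|z\|:=0$ and $d(z):=0$.

Any given block system may be thinned out so that $\|a_\xi\|$ is constant, and $\|r\cup a_\xi\cup b_\xi\|$ is constant with some value $K$. The sets to be coloured are then of the form $z=u\cup b_\eta$, where $\xi<\eta$ and $a_\xi\s u\s r\cup a_\xi$. Note that $u<b_\eta$, that $\max u=\max a_\xi$, and that $\|u\|,\|b_\eta\|\le K$. Fix a colour $\tau<\theta$.

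(1) For $|z|\geq2$, put $d(z):=g(\alpha,\max z)$, where $\alpha$ is the least element of $z$ such that
\begin{equation}\tag{$**$}
\|\{\beta\in z\mid\beta>\alpha\}\|\ \le\ \|\{\beta\in z\mid\beta\le\alpha\}\|.
\end{equation}
The second largest element of $z$ satisfies $(**)$, so this is well defined.

Given a diagonal system, choose $\xi<\eta$ with $f(\max a_\xi,\max a_\eta)=(\tau,K+1)$, and let $z=u\cup a_\eta$ be as above. The ordinal $\alpha=\max u$ satisfies $(**)$, because $\|a_\eta\|=\|a_\xi\|\le\|u\|$. No smaller $\alpha$ does: the set on the left would contain $\max a_\xi$ and $\max a_\eta$, a pair of weight $K+1$, while the set on the right would be contained in $u$. Hence $d(z)=g(\max a_\xi,\max a_\eta)=\tau$.

(2) For $|z|\geq2$, let $d(z)$ be the value of $g$ at the first of the heaviest pairs of \emph{consecutive} elements of $z$.

Given a system, choose $\xi,\eta$ with $\max a_\xi<\min b_\eta$ and $f(\max a_\xi,\min b_\eta)=(\tau,K+1)$. This weight rules out $\xi=\eta$, so $\xi<\eta$. In $z=u\cup b_\eta$, the chosen pair is consecutive, and every other consecutive pair lies within $u$ or within $b_\eta$, so has weight at most $K$. Hence $d(z)=\tau$.
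\end{proof}

\begin{proof}[Proof of Theorem D]
Regard $G$ as a subsemigroup of $H$, as in Section~\ref{secfs}. Fix a nondecreasing map $\pi:\lambda\to\kappa$ with unbounded range, and put $s(x):=\pi[\supp(x)]$. For each $\xi<\kappa$, fewer than $\lambda$ elements $x$ have $s(x)\s\xi$. Also, $s(t+x+y)$ is a subset of $s(t)\cup s(x)\cup s(y)$ containing every ordinal that lies in exactly one of these three sets. Take $d$ from the relevant clause of Lemma~\ref{cut}, and let $c(x):=d(s(x))$.

Let $t\in G\cup\{0\}$ and $X,Y\in[G]^\lambda$, with $X=Y$ in the case of Clause~(1). For $\xi<\kappa$, pick $x_\xi\in X$ and $y_\xi\in Y$ with $s(x_\xi)\not\s\xi$ and $s(y_\xi)\not\s\xi$, taking $x_\xi=y_\xi$ in the case of Clause~(1). Fact~\ref{delta} yields a block system with $r\supseteq s(t)$, $a_\xi=s(x_\xi)\setminus r$ and $b_\xi=s(y_\xi)\setminus r$. For $\xi<\eta$ in its index set, $x_\xi\ne y_\eta$ and
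$$a_\xi\cup b_\eta\s s(t+x_\xi+y_\eta)\s r\cup a_\xi\cup b_\eta.$$
As $d$ is full on this system, $c$ takes all colours on $\{t+x+y\mid x\in X,\ y\in Y,\ x\neq y\}$.

$\br$ For $\fs_n(Z)$, let $t$ be the sum of $n-2$ distinct elements of $Z$, and let $X=Y$ be the rest of $Z$.

$\br$ For $X_1+\cdots+X_n$, let $X:=X_1$, $Y:=X_2$ and $t\in X_3+\cdots+X_n$, with $t:=0$ if $n=2$.
\end{proof}

\section{An interlude on pairs of ordinals}\label{secpairs}

The four relations in this section are known. We prove them so that nothing substantial is left to a citation. The first three proofs are pared-down versions of known arguments, and the fourth uses Lemma~\ref{cut}.

\subsection{Two diagonalizations}
The first proof is the diagonalization used to construct entangled sets \cite{BS,Tod85}, restricted to the patterns that we need.

\begin{prop}[Galvin--Shelah \cite{GS}]\label{gs}
$\kappa\nrightarrow[\kappa]^2_\omega$ holds for $\kappa=\cf(\mathfrak c)$.
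\end{prop}

\begin{proof}
There are $\mathfrak c$ countable subsets of $\kappa$, and all are bounded. So their collection is an increasing union $\bigcup_{\beta<\kappa}\mathcal D_\beta$, where $\mathcal D_\beta\s\mathcal P(\beta)$ and $|\mathcal D_\beta|<\mathfrak c$.

We define points $r_\beta\in\mathbb R^\omega$, writing $\alpha\gg_k\beta$ if $r_\alpha(i)>r_\beta(i)$ for all $i<k$. By recursion on $\beta<\kappa$ and then on $k<\omega$, choose $r_\beta(k)$ different from the infimum and the supremum of
$$R(D,\beta,k):=\{r_\alpha(k)\mid\alpha\in D,\ \alpha\gg_k\beta\}$$
for every $D\in\mathcal D_\beta$. (Infima and suprema are taken in $[-\infty,\infty]$.) Let $f(\alpha,\beta)$ be the least $k$ with $r_\alpha(k)<r_\beta(k)$, or $0$ if there is none.

Let $P_k$ assert that every $A\in[\kappa]^\kappa$ contains some $\alpha<\beta$ with $\alpha\gg_k\beta$. As $P_0$ is trivial, it suffices to show that $P_k$ implies both $P_{k+1}$ and that $f$ takes the value $k$ on every $A\in[\kappa]^\kappa$.

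Given $A$, fix a countable $D\s A$ such that $\{r_\alpha\mid\alpha\in D\}$ is dense in $\{r_\alpha\mid\alpha\in A\}$. Let $A':=\{\beta\in A\mid D\in\mathcal D_\beta\}$, a final segment of $A$. Suppose that $r_\beta(k)<\inf R(D,\beta,k)$ for all $\beta\in A'$. Then one rational $q$ lies strictly between these two quantities for $\kappa$ many $\beta$. By $P_k$, two of these ordinals satisfy $\alpha\gg_k\beta$, and we have $r_\alpha(k)<q$. These are open conditions on $r_\alpha$, so some element of $D$ satisfies them too. This contradicts $q<\inf R(D,\beta,k)$.

Since equality was excluded, some $\beta\in A'$ has $\inf R(D,\beta,k)<r_\beta(k)$. Thus some $\alpha\in D\s\beta$ has $\alpha\gg_k\beta$ and $r_\alpha(k)<r_\beta(k)$, so that $f(\alpha,\beta)=k$. The same argument with suprema gives $\alpha<\beta$ in $A$ with $\alpha\gg_k\beta$ and $r_\alpha(k)>r_\beta(k)$. This is $P_{k+1}$.
\end{proof}

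\begin{prop}[Erd\H os--Hajnal--Rado \cite{EHR}]\label{ehr}
If $\lambda$ is infinite and $\kappa=\lambda^+=2^\lambda$, then $\kappa\nrightarrow[\kappa;\kappa]^2_\kappa$.
\end{prop}

\begin{proof}
Enumerate $[\kappa]^\lambda$ as $\langle D_\xi\mid\xi<\kappa\rangle$. For each $\beta<\kappa$, there are at most $\lambda$ pairs $(\xi,\tau)\in\beta\times\beta$ with $D_\xi\s\beta$. Choose distinct points $\alpha_{\xi,\tau}\in D_\xi$ for these pairs, and set $f(\alpha_{\xi,\tau},\beta):=\tau$. Define the remaining values arbitrarily. Given $A$, $B$ and $\tau$, take $D_\xi\s A$ and any $\beta\in B$ above $\xi$, $\tau$ and $\sup D_\xi$.
\end{proof}

\subsection{Walks}
Let $\kappa$ be regular and uncountable. Let $S\s\kappa$ be a stationary set of nonzero limit ordinals which is \emph{nonreflecting}, that is, $S\cap\beta$ is nonstationary in $\beta$ whenever $\beta<\kappa$ has uncountable cofinality. Put $C_{\beta+1}:=\{\beta\}$. For nonzero limit $\beta<\kappa$, choose a club $C_\beta\s\beta$ disjoint from $S$, of order type $\omega$ if $\cf(\beta)=\omega$.

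For $\alpha<\beta$, Todor\v cevi\'c's \emph{walk} \cite{Tod87} from $\beta$ to $\alpha$ is the sequence $\beta=\beta_0>\cdots>\beta_n=\alpha$ given by $\beta_{i+1}:=\min(C_{\beta_i}\setminus\alpha)$. Its \emph{lower trace} \cite{Moore} is
$$L(\alpha,\beta):=\Big\{\max_{j\le i}\,\sup(C_{\beta_j}\cap\alpha)\Bigm| i<n\Big\},$$
where $\sup\emptyset=0$. Write $\ell(\alpha,\beta):=\max L(\alpha,\beta)$, and note that $\min L(\alpha,\beta)=\sup(C_\beta\cap\alpha)$.

\begin{lemma}\label{walk}
Let $\delta\in S$ and $\delta<\beta<\kappa$. Then $\ell(\delta,\beta)<\delta$. If $\ell(\delta,\beta)<\alpha<\delta$, then the walk from $\beta$ to $\alpha$ is the walk from $\beta$ to $\delta$ followed by the walk from $\delta$ to $\alpha$. If moreover $\ell(\delta,\beta)<\sup(C_\delta\cap\alpha)$, then
$$L(\alpha,\beta)=L(\delta,\beta)\cup L(\alpha,\delta)\quad\text{and}\quad L(\delta,\beta)<L(\alpha,\delta).$$
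\end{lemma}

\begin{proof}
Let $\beta_0>\cdots>\beta_n=\delta$ be the walk, and let $i<n$. The set $C_{\beta_i}$ is either a singleton or a club in $\beta_i$ that misses $\delta$, so $C_{\beta_i}\cap\delta$ is bounded in $\delta$. If $\ell(\delta,\beta)<\alpha<\delta$, then $C_{\beta_i}\cap\alpha=C_{\beta_i}\cap\delta$. The assertions now follow from the definitions.
\end{proof}

The next proof is Moore's oscillation argument \cite[\S4]{Moore}. We need it only for single ordinals, whereas \cite{FBR} uses its version for finite blocks.

\begin{theorem}[Moore]\label{moore}
$\omega_1\nrightarrow[\omega_1;\omega_1]^2_{\omega_1}$.
\end{theorem}

\begin{proof}
Let $S$ be the set of nonzero countable limit ordinals. Each $C_\beta\cap\alpha$ with $\alpha<\beta$ is finite, so $L(\alpha,\beta)\s\alpha$ for $0<\alpha<\beta$. Fix injections $e_\beta:\beta\to\omega$ $(\beta<\omega_1)$, any two of which differ at only finitely many points of their common domain.\footnote{These come from the usual construction of an Aronszajn tree \cite[Theorem II.5.9]{Kunen}.} For $0<\alpha<\beta$, form a word $W(\alpha,\beta)$ by running through $L(\alpha,\beta)$ in increasing order, writing $0$ where $e_\alpha$ and $e_\beta$ agree and $1$ where they differ. Let $\osc(\alpha,\beta)$ count the occurrences of $01$ in this word.

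We show that for all uncountable $A,B\s\omega_1$, the values of $\osc$ on pairs $\alpha<\beta$ from $A\times B$ include arbitrarily long intervals. This suffices. Indeed, the exponent $f_0(\alpha,\beta)$ of $2$ in $\osc(\alpha,\beta)+1$ then takes all values in $\omega$ on such pairs. Put $f(\alpha,\beta):=e_\beta^{-1}(f_0(\alpha,\beta))$ whenever this is defined, and $0$ otherwise. To obtain a colour $\tau$, first shrink $B$ so that $e_\beta(\tau)$ is defined and constant on it.

Let $M\prec H(\omega_2)$ be countable and contain $A$, $B$ and the sequences of the $C_\beta$ and the $e_\beta$. Put $\delta:=M\cap\omega_1$. If a subset of $\omega_1$ belongs to $M$ and has an element $\ge\delta$, then it is uncountable and is unbounded in $\delta$.

\begin{claim}
Let $\alpha\in A$ and $\beta\in B$ be above $\delta$, let $L:=L(\delta,\beta)$, and let $i<2$. There are $\alpha'\in A$ and $\beta'\in B$ above $\delta$, and a nonempty $L'>L$, such that:
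\begin{itemize}
\item $L(\delta,\beta')=L\cup L'$;
\item on $L$, we have $e_{\alpha'}=e_\alpha$ and $e_{\beta'}=e_\beta$;
\item on $L'$, the functions $e_{\alpha'}$ and $e_{\beta'}$ agree everywhere if $i=0$, and nowhere if $i=1$.
\end{itemize}
\end{claim}
\begin{proof}
The set $A^*$ of all $\alpha'\in A$ above $L$ with $e_{\alpha'}=e_\alpha$ on $L$ belongs to $M$ and is uncountable. Call a finite $F\s\omega_1$ \emph{bad} if there is $k<\omega$ such that, for all but countably many $\alpha'\in A^*$, $e_{\alpha'}$ takes a value $\le k$ on $F$. By injectivity, no $k+2$ pairwise disjoint sets are bad with the same $k$. So for some $\gamma_0<\omega_1$, no bad set is contained in $\omega_1\setminus\gamma_0$. By elementarity, we may take $\gamma_0<\delta$.

Choose $\gamma\in C_\delta$ above $\gamma_0$ and $L$, such that $e_\alpha=e_\beta$ on $[\gamma,\delta)$. Consider the set of $\delta'\in S$ with $\gamma\in C_{\delta'}$ for which there are $\alpha'\in A^*$ and $\beta'\in B$ above $\delta'$ satisfying
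$$L(\delta',\beta')=L,\qquad e_{\beta'}=e_\beta\text{ on }L,\qquad e_{\alpha'}=e_{\beta'}\text{ on }[\gamma,\delta').$$
This set belongs to $M$ and contains $\delta$, so it contains some $\delta'>\delta$, with witnesses $\alpha',\beta'$. Put $L':=L(\delta,\delta')\s[\gamma,\delta)$. By Lemma~\ref{walk}, $L(\delta,\beta')=L\cup L'$. This settles the case $i=0$. For $i=1$, use the fact that $L'$ is not bad to replace $\alpha'$ by an element of $A^*$ above $\delta$ whose function exceeds $\max e_{\beta'}[L']$ throughout $L'$.
\end{proof}

Let $N$ be odd. Start from any $\alpha^0\in A$ and $\beta^0\in B$ above $\delta$, and apply the claim $N$ times, with $i=0,1,0,\dots,0$, to get $\alpha^m,\beta^m$ for $m\le N$. Comparing $e_{\alpha^N}$ with $e_{\beta^m}$ along $L(\delta,\beta^m)$ gives a word $W_0W_1\cdots W_m$, where $W_j$ does not depend on $m$, and $W_1,W_2,\dots$ are nonempty runs of $0$'s and of $1$'s alternately.

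Choose $\gamma\in C_\delta$ above $L(\delta,\beta^N)$ such that all the $e_{\beta^m}$ agree on $[\gamma,\delta)$. By elementarity, there is $\alpha\in A$ with $\gamma<\alpha<\delta$ and $e_\alpha=e_{\alpha^N}$ on $L(\delta,\beta^N)$. As $L(\alpha,\delta)\s[\gamma,\delta)$, Lemma~\ref{walk} gives
$$W(\alpha,\beta^m)=W_0W_1\cdots W_mW^*,$$
where $W^*$ does not depend on $m$. So the numbers $\osc(\alpha,\beta^m)$ for $m=1,3,\dots,N$ are consecutive integers.
\end{proof}

We now pass to larger cardinals. The statement comes from work of Shelah, such as \cite{Shelah}; see \cite{RT} for the history and \cite[Corollary 3.2]{Rinot} for a stronger result. The plan of labelling a walk and using the labels to single out one of its steps is taken from that line of work. Here Lemma~\ref{cut} replaces the oscillation principle of \cite{Rinot}, and $\omega_2$ needs no separate treatment.

\begin{theorem}\label{lift}
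If $\kappa>\omega_1$ is regular and has a nonreflecting stationary subset, then $\kappa\nrightarrow[\kappa;\kappa]^2_\kappa$.
\end{theorem}

\begin{proof}
By Solovay's splitting theorem, fix $h:\kappa\to\kappa$ such that $S_\tau:=\{\delta\in S\mid h(\delta)=\tau\}$ is stationary for every $\tau<\kappa$. By Theorem~\ref{moore} and Lemma~\ref{cut}(2), fix $d:[\omega_1]^{<\omega}\to\omega$ that is full on all block systems on $\omega_1$. If $\beta_0>\cdots>\beta_n$ is the walk from $\beta$ to $\alpha$, put
$$z(\alpha,\beta):=\{h(\beta_0),\dots,h(\beta_n)\}\cap\omega_1,\qquad f(\alpha,\beta):=h\big(\beta_{\min\{n,\,d(z(\alpha,\beta))\}}\big).$$

Let $A,B\in[\kappa]^\kappa$ and $\tau<\kappa$, and write $\acc(A)$ for the club of accumulation points of $A$ below $\kappa$. For each $j<\omega_1$, Fodor's lemma gives $\eta_j<\kappa$ such that, for unboundedly many $\delta\in S_j$, some $\beta\in B$ above $\delta$ has $\ell(\delta,\beta)=\eta_j$. As $\kappa>\omega_1$, we may fix $\gamma\in S_\tau$ that lies above every $\eta_j$ and is an accumulation point of $S_i\cap\acc(A)$ for every $i<\omega_1$. We construct walks from $B$ to $\gamma$ and from $\gamma$ to $A$, using Lemma~\ref{walk} throughout.

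$\br$ For $j<\omega_1$, pick $\delta\in S_j$ above $\gamma$ and $\beta^j\in B$ above $\delta$ with $\ell(\delta,\beta^j)=\eta_j$. The walk from $\beta^j$ to $\gamma$ passes through $\delta$, so $j\in x_j:=z(\gamma,\beta^j)$. Fix an uncountable $I\s\omega_1$ on which these walks have the same number $k$ of steps. If $\cf(\gamma)=\omega$, arrange also that $\{\ell(\gamma,\beta^j)\mid j\in I\}$ is bounded in $\gamma$. Whatever the cofinality of $\gamma$, we then have, for all $i\in I$,
$$\zeta_i:=\sup\{\ell(\gamma,\beta^j)\mid j\in I,\ j\le i\}<\gamma.$$

$\br$ For $i\in I$, pick $\varepsilon\in S_i\cap\acc(A)$ with $\zeta_i<\varepsilon<\gamma$, and then $\alpha^i\in A\cap\varepsilon$ above $\zeta_i$ and $\ell(\varepsilon,\gamma)$. The walk from $\gamma$ to $\alpha^i$ passes through $\varepsilon$, so $i\in y_i:=z(\alpha^i,\gamma)$.

For $j<i$ in $I$, the walk from $\beta^j$ to $\alpha^i$ reaches $\gamma$ after $k$ steps, and $z(\alpha^i,\beta^j)=x_j\cup y_i$. By Fact~\ref{delta} and the choice of $d$, there are $j<i$ in $I$ with $d(x_j\cup y_i)=k$. For these, $f(\alpha^i,\beta^j)=h(\gamma)=\tau$.
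\end{proof}

\section{Consequences for the real line and for sumsets}\label{secend}

\begin{proof}[Proof of Theorem B]
By K\"onig's theorem, $\cf(\mathfrak c)$ is uncountable. Apply Theorem D(1) to $G=\mathbb R$ and the colouring of Proposition~\ref{gs}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem D(2), it suffices to have $\kappa\nrightarrow[\kappa;\kappa]^2_\kappa$. Under the first hypothesis this is Theorem~\ref{moore} or Theorem~\ref{lift}. That hypothesis covers $\kappa=\lambda^+$ for regular $\lambda$, since $\{\delta<\kappa\mid\cf(\delta)=\lambda\}$ is stationary and nonreflecting. Under the second hypothesis, use Proposition~\ref{ehr}.

For the consistency statement, work in $L$, cut off at its least inaccessible cardinal if it has one. In this model $\gch$ holds and every regular uncountable cardinal is a successor, so the second hypothesis always applies.
\end{proof}

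\begin{thebibliography}{99}

\bibitem{BS} R. Bonnet and S. Shelah, \emph{Narrow Boolean algebras}, Ann. Pure Appl. Logic \textbf{28} (1985), 1--12.

\bibitem{EHR} P. Erd\H os, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{FR} I. Feldman and A. Rinot, \emph{Sums of triples in Abelian groups}, Mathematika \textbf{69} (2023); arXiv:2301.01671.

\bibitem{FB} D. Fern\'andez-Bret\'on, \emph{Hindman's theorem is only a countable phenomenon}, Order \textbf{35} (2018), 83--91.

\bibitem{FBR} D. Fern\'andez-Bret\'on and A. Rinot, \emph{Strong failures of higher analogs of Hindman's theorem}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1608.01512.

\bibitem{Fuchs} L. Fuchs, \emph{Infinite Abelian Groups, Vol. I}, Academic Press, 1970.

\bibitem{GS} F. Galvin and S. Shelah, \emph{Some counterexamples in the partition calculus}, J. Combin. Theory Ser. A \textbf{15} (1973), 167--174.

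\bibitem{Hindman} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{HLS} N. Hindman, I. Leader and D. Strauss, \emph{Pairwise sums in colourings of the reals}, Abh. Math. Semin. Univ. Hambg. \textbf{87} (2017), 275--287.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Milliken} K. R. Milliken, \emph{Hindman's theorem and groups}, J. Combin. Theory Ser. A \textbf{25} (1978), 174--180.

\bibitem{Moore} J. T. Moore, \emph{A solution to the L space problem}, J. Amer. Math. Soc. \textbf{19} (2006), 717--736; arXiv:math/0501524.

\bibitem{Rinot} A. Rinot, \emph{Complicated colorings}, Math. Res. Lett. \textbf{21} (2014), 1367--1388.

\bibitem{RT} A. Rinot and S. Todor\v cevi\'c, \emph{Rectangular square-bracket operation for successor of regular cardinals}, Fund. Math. \textbf{220} (2013), 119--128.

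\bibitem{RZ} A. Rinot and J. Zhang, \emph{Transformations of the transfinite plane}, Forum Math. Sigma \textbf{9} (2021); arXiv:2003.07582.

\bibitem{Shelah} S. Shelah, \emph{Colouring and non-productivity of $\aleph_2$-c.c.}, Ann. Pure Appl. Logic \textbf{84} (1997), 153--174.

\bibitem{Tod85} S. Todor\v cevi\'c, \emph{Remarks on chain conditions in products}, Compositio Math. \textbf{55} (1985), 295--302.

\bibitem{Tod87} S. Todor\v cevi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}

\end{document}
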